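\documentclass[preprint,eqsecnum,aps,prb]{revtex4-2}
\usepackage{amsmath}
\newcommand{\sgn}{\mathop{\rm sgn}}
\begin{document}
\title{Asymptotic Gap and Dimerization of the Zigzag Spin Chain:
Twist Interaction and Emergent SO(4) Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Using bosonization and a two-loop renormalization group analysis, we obtain
the asymptotic gap of the spin-1/2 zigzag chain with second-neighbor coupling
$J_2$ and weak near-neighbor coupling $J_1=\gamma J_2$ of either sign. It is
$\Delta\approx CJ_2\exp[-A|\gamma|^{-2/3}+B\sgn(\gamma)|\gamma|^{-1/3}]$, with
$A\approx4.87$, $B\approx2.75$, no power-law prefactor, and the same $C$ for
both signs. Earlier theory fixed only the exponent $2/3$. The low energy theory
acquires an SO(4) symmetry, and the dimerization is proportional to
$\Delta/|J_1|$ rather than to $\Delta/J_2$. As in earlier field theory work, we
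assume that the strong coupling phase is gapped and dimerized.
\end{abstract}
\maketitle

\section{Introduction}
Frustration can cancel the strongest coupling between two quantum spin chains.
What remains is marginal, and it produces an energy scale so small that
numerical methods lose sight of it well before it takes its asymptotic form.
An analytic prediction is then hard to use unless it comes with its constants.
Here we derive such a prediction for the standard example, the spin-1/2 zigzag
chain
\begin{equation}
H=\sum_i[J_2(\vec S_i\cdot\vec S_{i+1}+\vec T_i\cdot\vec T_{i+1})
+J_1\vec S_i\cdot(\vec T_i+\vec T_{i+1})],
\end{equation}
with $J_2>0$ and $\gamma=J_1/J_2$ small. The quantities of interest are the gap
$\Delta$, the correlation length $\xi$, the pitch angle $\theta$, and the
dimerization $d=|\langle\vec S_i\cdot(\vec T_i-\vec T_{i+1})\rangle|$.

White and Affleck \cite{WA} studied this limit by bosonization and the density
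matrix renormalization group (DMRG). Keeping the coupling of the uniform spin
densities, they obtained $d\propto\Delta\propto e^{-{\rm const}/\gamma}$ for
$\gamma>0$ and no gap for $\gamma<0$; see also Ref.~\cite{AS}. Nersesyan,
Gogolin and Essler \cite{NGE} then found a further marginal interaction, the
twist, and derived its one-loop renormalization group (RG) equations. From
these equations Itoi and Qin \cite{IQ} obtained
$\ln\xi\approx c|\gamma|^{-2/3}$ for both signs of $\gamma$, and identified the
direction in which the couplings diverge. Their constant $c$ depended on an
undetermined amplitude. Fits to DMRG data have given $c=3.66$ and $c\approx2.9$
for $\gamma>0$, and indicate a different value for $\gamma<0$ \cite{Kumar}.
Furukawa et al.\ \cite{Furukawa} identified the dimer order on the
ferromagnetic side. Some numerical work favors a gapless phase at small
$|\gamma|$ \cite{Soos}, while a recent study \cite{Oeffner} attributes this to
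the very long correlation lengths of Ref.~\cite{IQ}.

We go beyond these results by determining every term of $\ln\Delta$ that
diverges as $\gamma\to0$:
\begin{equation}
\Delta=CJ_2\exp\left[-\frac{A}{|\gamma|^{2/3}}
+\frac{B\sgn\gamma}{|\gamma|^{1/3}}
+O\!\left(|\gamma|^{1/3}\ln|\gamma|\right)\right],\qquad
A\approx4.87,\quad B\approx2.75 .
\label{main}
\end{equation}
The numbers $A$ and $B$ contain no adjustable parameter. The constant $C$, which
we do not calculate, is the same for both signs of $\gamma$. The absence of a
power of $\gamma$ in front is a two-loop result. We also find that
\begin{equation}
d\approx C'\,\Delta/|J_1|,
\label{dmain}
\end{equation}
with $C'$ a pure number. This differs by the divergent factor $J_2/|J_1|$ from
the proportionality between $d$ and $\Delta$ used in Refs.~\cite{WA,Kumar}.
Finally, we show that the low energy theory has an SO(4) symmetry as
$\gamma\to0$, even though the twist is not small in it.

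These are perturbative RG results, not theorems about the lattice Hamiltonian.
The calculation is controlled up to the scale at which the couplings cease to
be small. It shows that the theory at that scale is the same for all small
$\gamma$. That this one theory is gapped and dimerized cannot be shown at weak
coupling, and we take it from Refs.~\cite{WA,IQ,Kumar,Furukawa}. Without that
assumption, Eq.~(\ref{main}) gives the energy at which the two chains become
strongly coupled.

In Section II we set up the field theory and fix its couplings. Section III
treats the one-loop flow and Section IV the two-loop corrections. Physical
results are collected in Section V. Section VI returns to the analogy with the
Kondo lattice, and Section VII concludes.

\section{Bosonization and Renormalization Group Treatment of the Twist}
We place $\vec S_i$ at $x=i$ and $\vec T_i$ at $x=i-1/2$. The velocity of each
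chain is $v=\pi J_2/2$, and $z=x_0+ix$, where $x_0$ is $v$ times imaginary
time. Each chain is a level 1 SU(2) Wess-Zumino-Witten model, with
\begin{equation}
\vec S_i\approx\vec\rho_{L1}+\vec\rho_{R1}+(-1)^i{\cal A}\vec N_1 ,
\end{equation}
and similarly for $\vec T_i$. The normalizations are
$\langle N^aN^b\rangle=\delta^{ab}/|z|$ and
$\langle\rho_L^a\rho_L^b\rangle=\delta^{ab}/8\pi^2z^2$.

We use two known properties of a single chain
\cite{Affleck98,Lukyanov,BA}. Its marginal interaction,
$-2\pi vg\,\vec\rho_L\cdot\vec\rho_R$, obeys
\begin{equation}
g'=-g^2-\tfrac12g^3+O(g^4),
\label{single}
\end{equation}
where a prime denotes $d/dl$ and $e^l$ is the length scale. Its correlation
function is asymptotically
$\langle S^z_0S^z_r\rangle=(-1)^r(\ln r)^{1/2}/[(2\pi)^{3/2}r]$. Since
$g\to1/l$, the running amplitude is
\begin{equation}
{\cal A}^2=(2\pi)^{-3/2}g^{-1/2}[1+O(g)].
\end{equation}
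The coefficient of the uniform part tends to exactly 1 as $g\to0$, because
that part integrates to the conserved spin.

Let $E_1,E_2$ be the dimer fields of the two chains. The relevant operators
$\vec N_1\cdot\vec N_2$ and $E_1E_2$ are odd under the symmetry
$\vec S_i\to\vec T_{i+1}$, $\vec T_i\to\vec S_i$. Apart from terms that only
change velocities, the allowed interaction is \cite{NGE,IQ}
\begin{align}
H_{\rm int}/v={}&2\pi\lambda_1(\vec\rho_{L1}\cdot\vec\rho_{R1}
+\vec\rho_{L2}\cdot\vec\rho_{R2})
+2\pi\lambda_2(\vec\rho_{L1}\cdot\vec\rho_{R2}
+\vec\rho_{L2}\cdot\vec\rho_{R1})\nonumber\\
&-\kappa\,\vec N_1\cdot\partial_x\vec N_2-\kappa_E\,E_1\partial_xE_2 .
\end{align}
To first order in $J_1$ the interchain coupling is a product of single-chain
operators. Hence, for $g\ll1$,
\begin{equation}
\lambda_1=-g,\qquad\lambda_2=\frac{2J_1}{2\pi v}=\frac{2\gamma}{\pi^2},\qquad
\kappa=\frac{J_1{\cal A}^2}{v},\qquad\kappa_E=0 .
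\label{bare}
\end{equation}

It is convenient to use four Majorana fermions \cite{SNT,AS,NGE}: a triplet
$R^i,L^i$ and a singlet $R^0,L^0$. We reverse the usual sign of $L^0$, which
amounts to the interchange of densities made in Ref.~\cite{WA}. Write
$m_\mu=R^\mu L^\mu$ (no sum) and $m=m_1+m_2+m_3$. The interaction becomes
\begin{align}
U={}&\tfrac12a\,m^2+b\,m\,m_0+p\,(L^0R^1R^2R^3-R^0L^1L^2L^3)\nonumber\\
&+\tfrac12q\,\epsilon_{ijk}(R^0R^iR^jL^k-L^0L^iL^jR^k),
\label{U}
\end{align}
with $\lambda_1=a-b$ and $\lambda_2=a+b$. The twist couplings are $p$ and $q$.

At one loop only the bubble with one $R$ line and one $L$ line diverges. With
constant factors absorbed into the fields, it gives
\begin{equation}
U'=\tfrac12\sum_{\mu,\nu}\omega_{\mu\nu}^2,
\label{omega}
\end{equation}
where $\omega_{\mu\nu}$ is the coefficient of $R^\mu L^\nu$ in $U$. For $ijk$
cyclic,
\begin{align}
\omega_{00}&=bm, & \omega_{i0}&=bL^iR^0-pR^jR^k+qL^jL^k,\nonumber\\
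\omega_{ii}&=a(m_j+m_k)+bm_0, & \omega_{0i}&=bL^0R^i+qR^jR^k-pL^jL^k,
\end{align}
and $\omega_{ij}=aL^iR^j+q\epsilon_{ijk}(R^0R^k-L^0L^k)$ for $i\ne j$.
Squaring, we get
\begin{equation}
a'=a^2+b^2+2pq,\qquad b'=2ab+2q^2,\qquad p'=3bq,\qquad q'=2aq+bp .
\label{RG}
\end{equation}
In particular
\begin{equation}
\lambda_1'=\lambda_1^2+2q(p-q),\qquad\lambda_2'=\lambda_2^2+2q(p+q).
\label{RGlam}
\end{equation}
These are the equations of Ref.~\cite{IQ}, in which $\lambda_3=-(p+q)$ and
$\lambda_4=p-q$.

We must now express $p$ and $q$ in terms of $\kappa$. At $\lambda_2=0$ the
linear equations for $(p,q)$ have the solutions $g^{-1/2}(3,1)$ and
$g^{3/2}(1,-1)$. The first scales like ${\cal A}^2$, so it represents
$\vec N_1\cdot\partial_x\vec N_2$. Its normalization follows by computing the
$\kappa^2$ term of $\lambda_2'$ directly. The SU(2) Ward identity gives
\begin{equation}
N^a(z)N^b(0)=\frac{\delta^{ab}}{|z|}
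+2\pi i\,\epsilon^{abc}\,\frac{z\rho_L^c+\bar z\rho_R^c}{|z|}+\cdots .
\end{equation}
The product of two twist operators therefore contains
\begin{equation}
-8\pi^2\,\frac{z}{|z|}\,(-\partial_x^2)\frac{\bar z}{|z|}\;
\vec\rho_{L1}\cdot\vec\rho_{R2},
\end{equation}
together with its mirror image. In the angular average $\partial_x^2$ may be
replaced by $\nabla^2/2$, so the coefficient averages to $-4\pi^2/|z|^2$.
Multiplying by $-\kappa^2/2$ and integrating over a shell changes
$2\pi\lambda_2$ by $4\pi^3\kappa^2dl$. Thus $\lambda_2'$ contains
$2\pi^2\kappa^2$. Equation (\ref{RGlam}) with $p=3q$ gives $8q^2$, so
$|q|=\pi|\kappa|/2$. The agreement in sign also confirms the relative signs in
Eq.~(\ref{U}).

The translation $\vec T_i\to\vec T_{i+1}$ reverses $p$ and $q$ and leaves $a$
and $b$ unchanged, so we may take $p,q>0$. Equation (\ref{bare}) then reads
\begin{equation}
\lambda_1=-g,\qquad\lambda_2=\varepsilon\eta,\qquad
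(p,q)=\varepsilon^{3/2}g^{-1/2}(3,1),
\label{init}
\end{equation}
where
\begin{equation}
\varepsilon=\frac{|\gamma|^{2/3}}{2\pi},\qquad
\eta=\frac4\pi\,\sgn(\gamma)\,|\gamma|^{1/3}.
\label{epseta}
\end{equation}
The sign of $J_1$ now enters only through the small parameter $\eta$.

\section{The One-Loop Flow}
Equations (\ref{RG}) are unchanged if all couplings are divided by
$\varepsilon$ and $l$ is multiplied by $\varepsilon$. In this section we
therefore set $\varepsilon=1$ and consider the solution with
\begin{equation}
l\lambda_1\to-1,\qquad\lambda_2\to\eta,\qquad l^{-1/2}(p,q)\to(3,1)
\qquad(l\to0).
\label{scaling}
\end{equation}
The vector $X=(l\lambda_1,\lambda_2,l^{-1/2}p,l^{-1/2}q)$ obeys an equation
$lX'=f(l,X)$ with $f$ polynomial. At the initial point $f$ vanishes and its
Jacobian has eigenvalues $-1,0,0,-2$. None is a positive integer, so by the
Briot-Bouquet theorem \cite{BB} there is a unique solution $X$ analytic at
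$l=0$. The couplings $b,p,q$ start positive, and Eq.~(\ref{RG}) keeps them so.

We now prove that, for every real $\eta$, this solution diverges at a finite
value $l=F(\eta)$, and that
\begin{equation}
a\approx b\approx\frac1{3t},\qquad p\approx q\approx\frac1{3\sqrt2\,t},
\qquad t=F(\eta)-l\to0 .
\label{ray}
\end{equation}
This ray is the direction found in Ref.~\cite{IQ}. The global statement is
needed because Eq.~(\ref{RG}) also has other rays and a line of fixed points.

First, $\lambda_2$ becomes positive. For $\eta\ge0$ this is immediate, since
$\lambda_2'>0$. Suppose that $\eta<0$ and that $\lambda_2\le0$ throughout. Then
$a\le-b$. The ratio $r=p/q$ starts at 3 and obeys $r'=3b-2ar-br^2$, so it
cannot fall to 1. Hence $\lambda_1'\ge\lambda_1^2$, which gives
$-1/l\le\lambda_1<a<\lambda_2\le0$. The equations for $p$ and $q$ are linear, so
the solution exists for all $l$. Moreover $p$ and $l^2b$ increase, and
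$(l^2q)'\ge l^2bp$. It follows that $\lambda_2'\ge2pq\ge{\rm const}/l$ at large
$l$, which is a contradiction. Once $\lambda_2>0$, the inequality
$\lambda_2'\ge\lambda_2^2$ forces a divergence at finite $l$.

Second, put $\alpha=a/b$ and $y=q^2/b^2$, and let a dot denote $d/d\sigma$ with
$d\sigma=b\,dl$. Then
\begin{equation}
\dot\alpha=1-\alpha^2+2y(r-\alpha),\qquad\dot r=3-2\alpha r-r^2,\qquad
\dot y=2y(r-2y).
\label{ratios}
\end{equation}
Positivity of $\lambda_2$ means $\alpha>-1$. So $r$ decreases when $r\ge3$, $y$
decreases when $2y>r$, and $\alpha$ decreases when $\alpha>\max(1,r)$. All three
are therefore bounded. Since $\dot b/b=2\alpha+2y$ is bounded, the divergence
corresponds to $\sigma\to\infty$.

Next, $r$ increases when it is small, and $y$ increases when $2y<r$, so both
stay away from zero. For $-1\le\alpha\le0$ we have $\dot\alpha\ge2yr$, so
$\alpha$ eventually stays positive. After that $\dot r<3-r^2$, and eventually
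$r<2$. Now write the first two equations as
\begin{align}
\dot\alpha&=-(1+\alpha+2y)(\alpha-1)+2y(r-1),\nonumber\\
\dot r&=-(r+3)(r-1)-2r(\alpha-1).
\end{align}
The first gives $\limsup|\alpha-1|\le\limsup|r-1|$. The second gives
$\limsup|r-1|\le\frac45\limsup|\alpha-1|$. Hence $\alpha\to1$ and $r\to1$, and
then $y\to1/2$. Finally $b'/b^2\to3$, which proves Eq.~(\ref{ray}).

The linearization of Eq.~(\ref{ratios}) at this point has eigenvalues $-2$ and
$(-7\pm i\sqrt7)/2$, while $t\propto e^{-3\sigma}$. Relative deviations from the
ray therefore decay as $t^{2/3}$ within the plane $a=b$, $p=q$, and as $t^{7/6}$
out of it. The integral $\int d\sigma/b$ converges uniformly, so $F$ is a smooth
function of $\eta$.

For an arbitrary point near the ray, let $t$ be the RG time left before the
one-loop divergence. The combination
\begin{equation}
W=a+b+\frac{\sqrt2}{3}(p+3q)
\end{equation}
obeys $W'=\frac9{10}W^2$ up to terms of second order in the deviation from the
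ray. This is checked by comparing the values and gradients of the two sides at
$a=b=\sqrt2p=\sqrt2q$. To the same accuracy,
\begin{equation}
t=\frac{10}{9W}.
\label{tW}
\end{equation}

It remains to evaluate $F(0)$ and $F'(0)$. To first order in $\eta$, write
\begin{equation}
la=\sum_{n\ge0}(a_n+\eta l\,\tilde a_n)\,l^{3n},\qquad
l^{-1/2}p=\sum_{n\ge0}(p_n+\eta l\,\tilde p_n)\,l^{3n},
\end{equation}
and expand $lb$ and $l^{-1/2}q$ in the same way. With
$(fg)_n=\sum_kf_kg_{n-k}$, Eq.~(\ref{RG}) gives
\begin{align}
(3n-1)a_n&=(aa)_n+(bb)_n+2(pq)_{n-1}, & (3n+\tfrac12)p_n&=3(bq)_n,\nonumber\\
(3n-1)b_n&=2(ab)_n+2(qq)_{n-1}, & (3n+\tfrac12)q_n&=2(aq)_n+(bp)_n .
\label{rec}
\end{align}
The coefficients with a tilde obey the linearization of these equations, with
$3n$ replaced by $3n+1$. The first few are easily found by hand and are listed
in Table~\ref{tab}.

At each $n\ge1$, Eq.~(\ref{rec}) consists of two $2\times2$ linear systems, with
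positive sources and with inverse matrices whose entries are positive. All
coefficients with $n\ge1$ are therefore positive. By Pringsheim's theorem,
$F(0)^3$ is exactly the radius of convergence of the $\eta=0$ series in $s=l^3$.

\begin{table}
\caption{Series coefficients, and the resulting estimates of $A$ and $B$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{c|ccccc|ccccc}
$n$&$a_n$&$b_n$&$p_n$&$q_n$&$A_n$&
$\tilde a_n$&$\tilde b_n$&$\tilde p_n$&$\tilde q_n$&$B_n$\\ \hline
0&$-1/2$&$1/2$&3&1& &$1/2$&$1/2$&$5/2$&$3/2$& \\
1&2.5&1.5&2.3&2.3667&4.895&5.4667&3.8667&7.35&7.45&2.814\\
2&5.1648&3.6886&4.5393&5.1931&4.872&20.209&15.542&22.624&25.127&2.767\\
3&10.725&8.5152&9.6731&11.194&4.868&60.663&50.070&64.891&73.291&2.757\\
4&22.537&19.111&20.931&24.007&4.867&166.72&144.56&176.22&198.40&2.754\\
5&47.748&42.262&45.430&51.419&4.866& & & & & \\
6&101.69&92.669&98.594&110.14&4.866& & & & &
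\end{tabular}
\end{ruledtabular}
\end{table}

The constants in Eq.~(\ref{main}) will turn out to be
\begin{equation}
A=2\pi F(0),\qquad B=-8F'(0).
\label{AB}
\end{equation}
We estimate them by matching the coefficients to the pole in Eq.~(\ref{tW}),
from which the leading corrections have dropped out. At $\eta=0$,
$lW\approx\frac{10}3[1-s/F(0)^3]^{-1}$. So we define $s_n$ by
\begin{equation}
(a_n+b_n)s_n^n+\frac{\sqrt2}3(p_n+3q_n)s_n^{n+1/2}=\frac{10}3
\end{equation}
and set $A_n=2\pi s_n^{1/3}$. The double pole
$\partial_\eta W\approx-10F'(0)/9t^2$ gives in the same way
\begin{equation}
B_n=\frac{12}5s_n^{2/3}\left[\frac{\tilde a_n+\tilde b_n}{3n+1}s_n^n
+\frac{\sqrt2}3\,\frac{\tilde p_n+3\tilde q_n}{3n+5/2}s_n^{n+1/2}\right].
\end{equation}
Both sequences settle quickly, to $A\approx4.866$ and $B\approx2.75$. These
decimals are series estimates; the exact definition is Eq.~(\ref{AB}).

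\section{Two-Loop Corrections}
Two-loop terms shift $\ln\xi$ by a constant in the middle of the trajectory, but
they can shift it by a multiple of $\ln\varepsilon$ at either end. At the start
the required coefficient is that of Eq.~(\ref{single}). For the end we need the
two-loop $\beta$ function in the plane $a=b$, $p=q$. There
\begin{equation}
U=aQ+q(V-\bar V),\qquad Q=\sum_{\mu<\nu}m_\mu m_\nu,\qquad
V=\sum_\mu L^\mu\frac{\partial}{\partial R^\mu}(R^0R^1R^2R^3),
\label{USO4}
\end{equation}
and $\bar V$ is $V$ with $R$ and $L$ exchanged. Each term is invariant under a
common SO(4) rotation of $R^\mu$ and $L^\mu$. The plane is therefore preserved
to all orders in a symmetric scheme.

The two-loop diagrams are chains of two bubbles, self-energies, and
``wineglass'' diagrams. In a wineglass, two vertices form an inner bubble and
each is joined by one line to the third vertex. We use a rotation invariant
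cutoff. A vertex diagram then has an overall logarithmic divergence only if it
contains two $R$ lines and two $L$ lines.

With complex momenta, doing the angular integral first gives exactly
\begin{equation}
\int_{|k|<\Lambda}\frac{d^2k}{k(\bar k+\bar k_0)}=2\pi\ln\frac\Lambda{|k_0|}.
\end{equation}
Inserting this $RL$ bubble into the outer loop of a wineglass gives half its
square, with no additional single logarithm. Such wineglasses, and the chains,
merely iterate the one-loop flow.

To organize the rest, let $\Omega_{\mu\nu}$ be the coefficient of $L^\mu L^\nu$
in $U$. Let ${\cal D}_{\mu\nu}$ be the derivation that replaces $R^\rho$ by the
left derivative $\partial\Omega_{\mu\nu}/\partial R^\rho$ and annihilates $L$.
In $\sum_{\mu<\nu}{\cal D}_{\mu\nu}^2U$, the terms in which the two factors act
on different legs are the wineglasses with an $LL$ inner bubble. The terms in
which they act on the same leg are the wave function renormalization of $R$.
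Self-energies mixing $R$ with $L$ vanish by symmetry. The only other divergence
is a self-energy of conformal spin $\pm2$. It changes the velocity, and is
absorbed by rescaling $x$ and $x_0$ at fixed area, which leaves $U$ unchanged.

Each of the two kinds of term is multiplied by an integral that does not depend
on the chirality of the amputated legs. The two numbers can therefore be read
off from Lorentz invariant models. They are equal, because the $\beta$ function
of the Luttinger model, $U\propto m_1m_2$, vanishes. Their common value is fixed
by Eq.~(\ref{single}), which applies at $q=0$ with $g=-2a$. The two-loop term is
thus
\begin{equation}
\tfrac14\sum_{\mu<\nu}({\cal D}_{\mu\nu}^2+\bar{\cal D}_{\mu\nu}^2)\,U,
\label{twoloop}
\end{equation}
where $\bar{\cal D}$ is the mirror image of ${\cal D}$. As a check, for $N$
fermions and $q=0$ we recover the Gross-Neveu result $a'=(N-2)(a^2-a^3)$
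\cite{Wetzel}.

For Eq.~(\ref{USO4}), $\Omega_{01}=-aR^0R^1-q(R^2L^3+L^2R^3)$. So
${\cal D}_{01}$ acts as
\begin{equation}
R^0\to-aR^1,\qquad R^1\to aR^0,\qquad R^2\to-qL^3,\qquad R^3\to qL^2 .
\end{equation}
With $w=L^0R^1+R^0L^1$ and $M=(m_0+m_1)(m_2+m_3)$, we find
\begin{align}
{\cal D}_{01}^2Q&=-a^2M+4aq\,wL^2L^3,\nonumber\\
{\cal D}_{01}^2V&=-a^2wR^2R^3-2aqM+2q^2wL^2L^3,\\
{\cal D}_{01}^2\bar V&=-a^2wL^2L^3 .\nonumber
\end{align}
Summing over the six pairs replaces $M$ by $4Q$, $wR^2R^3$ by $3V$, and
$wL^2L^3$ by $3\bar V$. Hence
\begin{equation}
\sum_{\mu<\nu}{\cal D}_{\mu\nu}^2U
=-(4a^3+8aq^2)Q-3a^2qV+(15a^2q+6q^3)\bar V .
\end{equation}
The mirror term follows from $V\leftrightarrow\bar V$, $q\to-q$. Altogether,
\begin{align}
a'&=2a^2+2q^2-2a^3-4aq^2,\nonumber\\
q'&=3aq-\tfrac92a^2q-\tfrac32q^3 .
\label{beta2}
\end{align}

Write the one- and two-loop terms as vector fields $\beta_1$ and $\beta_2$. On
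the ray, $q^2=a^2/2$, so $\beta_2$ changes $\ln a$ at the rate $-4a^2$ and
$\ln q$ at the rate $-21a^2/4$. Equation (\ref{tW}) gives
$d\ln t=-\frac35d\ln a-\frac25d\ln q$. Using $a=1/3t$, we obtain
\begin{equation}
\beta_2\cdot\nabla t=\left(\frac{12}5+\frac{21}{10}\right)a^2t=\frac1{2t}.
\label{half}
\end{equation}
This number does not depend on the scheme. A quadratic redefinition $f$ of the
couplings adds $(\beta_1\cdot\nabla)f-(f\cdot\nabla)\beta_1$ to $\beta_2$. On the
ray, both pieces contribute $(2/t)f\cdot\nabla t$, and they cancel.

We can now follow the complete flow, from the lattice scale to the point
$l=l_f$ at which $\lambda_2$ reaches a small fixed value. To first order in
$J_1$ the two chains renormalize independently. By a smooth redefinition of the
couplings, we can arrange that Eq.~(\ref{init}) and $g'=-g^2(1+g/2)$ hold
exactly at this order. Introduce a new RG time by
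\begin{equation}
d\tilde l=(1-\lambda_1/2)\,dl,
\label{ltilde}
\end{equation}
so that initially $\tilde l=1/g$. In terms of $\tilde l$ the flow is
$\beta_1+\beta_>$. The remainder $\beta_>$ is at least cubic, and at least
quadratic in $(\lambda_2,p,q)$. Since $\beta_1\cdot\nabla t=-1$, we have the
identity
\begin{equation}
\frac{d}{d\tilde l}(\tilde l+t)=\beta_>\cdot\nabla t .
\label{identity}
\end{equation}

At a fixed initial $\tilde l$, the couplings differ from the rescaled solution of
Section III by $O(\gamma^2)$. This changes $t$ by
$O(|\gamma|/\varepsilon+\gamma^2/\varepsilon^2)=O(\eta)$. The initial value of
$\tilde l+t$ is therefore $F(\eta)/\varepsilon+O(\eta)$. We integrate
Eqs.~(\ref{ltilde}) and (\ref{identity}) in three stages.

For $\tilde l\ll1/\varepsilon$ we have $\lambda_1\approx-1/\tilde l$,
$q\approx\varepsilon^{3/2}\tilde l^{1/2}$ and
$\lambda_2=O(\varepsilon|\eta|+\varepsilon^3\tilde l^2)$. Regarding
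$\varepsilon$ and $\eta$ as functions of the couplings through
Eq.~(\ref{init}), the derivatives of $t$ with respect to $\lambda_1$,
$\lambda_2$ and $(p,q)$ are of order $\tilde l/\varepsilon$, $1/\varepsilon^2$
and $1/(\varepsilon q)$. The $\lambda$ components of $\beta_>$ are
$O(g\lambda_2^2+gq^2)$, and the twist components are $O(g|\lambda_2|q+q^3)$.
Hence $\beta_>\cdot\nabla t=O(\varepsilon+|\eta|/\tilde l)$. This integrates to
a constant plus $O(\eta\ln\varepsilon)$. The only large term in this stage comes
from Eq.~(\ref{ltilde}):
\begin{equation}
l-\tilde l\approx\tfrac12\int\lambda_1\,d\tilde l
=-\tfrac12\ln(1/\varepsilon)+{\rm const}.
\label{log1}
\end{equation}

When $\tilde l$ and $t$ are both of order $1/\varepsilon$, both integrands are
$\varepsilon$ times smooth functions of $\varepsilon\tilde l$ and $\eta$, to
leading order. This stage contributes a constant plus $O(\eta)$.

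For $1\ll t\ll1/\varepsilon$ the flow follows the ray. Here
$\lambda_1=O(t^{-2})+O(t^{-1}(\varepsilon t)^{7/6})$, which produces no
logarithm. By Eq.~(\ref{half}),
\begin{equation}
\beta_>\cdot\nabla t=\frac1{2t}\left[1+O(1/t)+O((\varepsilon t)^{2/3})\right].
\end{equation}
This stage contributes
$+\frac12\ln(1/\varepsilon)+{\rm const}+O(\varepsilon^{2/3})$.

We have left out the difference between the singlet and triplet velocities. It
starts at $O(\gamma)$ and is generated at a rate $O(q^2)$, by terms that break
SO(4). It is thus $O(|\gamma|+\varepsilon^3\tilde l^2)$ in the first stage and
$O(\varepsilon)$ afterwards. Its effects obey the same estimates as the
nonlogarithmic terms above.

The logarithm from the last stage cancels Eq.~(\ref{log1}). We are left with
\begin{equation}
l_f=\frac{F(\eta)}{\varepsilon}+{\rm const}+O(\eta\ln\varepsilon),
\label{lf}
\end{equation}
where the constant does not depend on the sign of $\eta$.

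\section{Results}
At $l=l_f$ the couplings lie within $O(\varepsilon^{2/3})$ of the unique
trajectory that leaves the origin along the ray (\ref{ray}). The effective
Hamiltonian at this scale is therefore independent of $\gamma$ as $\gamma\to0$,
up to the translation $\vec T_i\to\vec T_{i+1}$ when $\gamma$ changes sign. Its
gap and correlation length are fixed multiples of $ve^{-l_f}$ and $e^{l_f}$.

Expanding Eq.~(\ref{lf}) in $\eta$ and using Eq.~(\ref{epseta}) gives
\begin{equation}
l_f=\frac{2\pi F(0)}{|\gamma|^{2/3}}+\frac{8F'(0)\sgn\gamma}{|\gamma|^{1/3}}
+{\rm const}+O(|\gamma|^{1/3}\ln|\gamma|).
\end{equation}
The $F''(0)$ term is independent of $\gamma$ and has joined the constant. This
is Eq.~(\ref{main}), with $A$ and $B$ given by Eq.~(\ref{AB}). The unknown $C$
drops out of the ratio of the gaps at opposite couplings:
\begin{equation}
\frac{\Delta(|\gamma|)}{\Delta(-|\gamma|)}
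=[1+o(1)]\exp\left(2B|\gamma|^{-1/3}\right),\qquad 2B\approx5.5 .
\end{equation}

The limiting trajectory lies in the plane (\ref{USO4}), so the low energy theory
has SO(4) symmetry. The two conserved spins are the integrals of
$\vec\rho_{L1}+\vec\rho_{R2}$ and $\vec\rho_{L2}+\vec\rho_{R1}$. Symmetry
enlargement along an RG ray is familiar from Hubbard ladders \cite{LBF}, and
this particular symmetry was known for the ladder without twist \cite{AEN}.
Here it holds with a twist comparable to the other coupling, $q/a=1/\sqrt2$.

To find the dimerization, add $\delta\sum_i\vec S_i\cdot(\vec T_i-\vec T_{i+1})$
to $H$. This produces $2\delta{\cal A}^2\vec N_1\cdot\vec N_2$, which is a mass
term $hm+h_0m_0$. It shifts $\omega_{ii}$ by $h$ and $\omega_{00}$ by $h_0$. To
first order in $\delta$, Eq.~(\ref{omega}) then gives
\begin{equation}
h'=h+2ah+bh_0,\qquad h_0'=h_0+3bh .
\end{equation}
Apart from the factor $e^l$, these are the equations obeyed by $(q,p)$. The
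initial values are also proportional, because the same amplitude ${\cal A}^2$
multiplies both operators. Hence
\begin{equation}
(h,h_0)={\rm const}\times\frac{\delta}{|J_1|}\,e^l\,(q,p),
\end{equation}
with a purely numerical constant. The two operators renormalize identically to
first order in $J_1$. The remaining higher-loop terms change the ratio by
$1+o(1)$ in the first two stages, and by a factor independent of $\gamma$ in the
third.

At $l_f$ the twist has a fixed value. The singular part of the energy per unit
length is therefore $ve^{-2l_f}\Phi(\delta e^{l_f}/|J_1|)$, with $\Phi$
independent of $\gamma$. In a dimerized phase $\Phi$ has a cusp at the origin.
Differentiating with respect to $\delta$ gives $d\propto ve^{-l_f}/|J_1|$, which
is Eq.~(\ref{dmain}).

Any incommensurate wave vector of the limiting theory is also a fixed multiple
of $1/\xi$. Translating one chain reverses the sign of the interchain
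correlations, which sends $\theta$ to $\pi-\theta$. So
\begin{equation}
(\theta-\pi/2)\,\xi\to K\sgn\gamma,
\end{equation}
with one number $K$ for both signs. White and Affleck proposed this
proportionality for $\gamma>0$, and their data suggest $K\approx\pi/4$. Our
calculation does not determine $K$.

Published DMRG results are limited to $J_2/J_1\le4$, where $\eta$ is not small,
so only a rough comparison is possible. With $X=J_2/J_1$, Eqs.~(\ref{main}) and
(\ref{dmain}) give
\begin{equation}
-\frac{\partial\ln d}{\partial X}
=\frac{2A}{3X^{1/3}}-\frac{B}{3X^{2/3}}-\frac1X .
\end{equation}
This equals $1.47$, $1.50$ and $1.49$ at $X=1.5$, $2$ and $2.5$. The slope is
nearly constant, as in the fit $d\propto e^{-1.622X}$ of Ref.~\cite{WA}. The
interaction of the uniform densities alone would give $\pi^2/2\approx4.9$.

Kumar et al.\ \cite{Kumar} fitted $e^{-cX^{2/3}}$ and found $c=2.86$ for $d$ and
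$c=2.94$ for $\Delta/(J_1+J_2)$. Between $X=1.5$ and $X=4$ our formulas give
effective values of $3.05$ and $3.6$. The agreement is good for $d$ and poorer
for the gap. The $B$ term explains why fitted values lie below $A$, and why they
appear to depend on the sign of $J_1$.

On the ferromagnetic side, Itoi and Qin estimated $\xi>10^{36}$ near
$\gamma=-0.2$, noting that this was sensitive to their choice of amplitude. That
choice corresponds to $(p+q)g^{1/2}/|\lambda_2|\approx0.28$. By
Eq.~(\ref{init}), the exact value is $\sqrt{\pi/2}\approx1.25$. At $\gamma=-0.2$
the two terms of Eq.~(\ref{main}) give $\ln\xi\approx19$ up to the additive
constant and the neglected corrections, as against $\ln10^{36}\approx83$. The
correlation length is still far beyond numerical reach, but it is much shorter
than that estimate.

\section{Kondo Lattice}
White and Affleck related the zigzag chain to the spin sector of the doped Kondo
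lattice, in which a spin gap was later found numerically \cite{Sikkema}. The
function $F$ shows how far the analogy extends. Away from half-filling, the
$2k_F$ spin density of the electrons is incommensurate with the localized spins.
There is then no twist, and $\lambda_2'=\lambda_2^2$.

This is the limit $\eta\to+\infty$ of our solution. The inequality
$\lambda_2'>\lambda_2^2$ gives $F(\eta)<1/\eta$. If $l$ is measured in units of
$1/\eta$, the twist amplitude becomes $\eta^{-3/2}$, and the solution tends to
$\lambda_2=1/(1-l)$ on compact subintervals of $0<l<1$. Hence
$\eta F(\eta)\to1$, and $\ln\xi$ reduces to the inverse of the bare $\lambda_2$.
The zigzag chain lies at the opposite limit, $\eta\to0$, so the two gaps follow
different laws.

A spin model can interpolate between them. Add a third-neighbor coupling
$J_3\vec S_i\cdot(\vec T_{i-1}+\vec T_{i+2})$. Then $J_1$ is replaced by
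$J_1+J_3$ in $\lambda_2$, and by $J_1-3J_3$ in $\kappa$. For weak couplings at
fixed $\eta$,
\begin{equation}
\ln\xi\approx\frac{F(\eta)}\varepsilon,\qquad
\varepsilon=\frac1{2\pi}\left|\frac{J_1-3J_3}{J_2}\right|^{2/3},\qquad
\eta=\frac{2(J_1+J_3)}{\pi^2J_2\,\varepsilon}.
\end{equation}
The Kondo-like law of Ref.~\cite{WA} is recovered near the line $J_3=J_1/3>0$.

\section{Conclusions}
At weak interchain coupling of either sign, the zigzag chain flows to a single
SO(4) symmetric theory. The scale at which it becomes strongly coupled is given
by Eq.~(\ref{main}), up to one overall constant. The leading term is set by the
twist and the exact correlation amplitude of the Heisenberg chain. The coupling
of the uniform densities supplies the first correction, which distinguishes
ferromagnetic from antiferromagnetic $J_1$. The two-loop logarithms from the two
ends of the flow cancel.

The numbers $C$, $C'$ and $K$ remain to be found, as does a derivation of the gap
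in the limiting theory itself. The symmetry may help here, since that theory has
only the two couplings of Eq.~(\ref{USO4}) and no free dimensionless parameter.

\end{document}
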